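\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Zl}{\overline{\mathbb Z}_\ell}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bM}{\mathbf M}
\newcommand{\sG}{\mathsf G}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sU}{\mathsf U}
\newcommand{\cA}{\mathcal A}
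\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\We}{\widetilde W}
\newcommand{\Wa}{W^{\mathrm{aff}}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\hG}{\widehat G}
\newcommand{\hT}{\widehat T}

\title[Lanard's decomposition in level zero]{A short proof of Lanard's decomposition of the level zero category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $p$-adic group split by an unramified extension, Lanard determined the finest decomposition of the category of level zero representations over $\Ql$ or $\Zl$ that Deligne--Lusztig series can produce. We give a short proof of his theorem. Each factor is labelled by an element of the dual torus and a coset of an affine reflection group. Minimality follows by moving a fixed point into a chamber of that group, and the dual parametrization is read off from the label.

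\medskip
\noindent\textsc{R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Lanard sur la d\'ecomposition de la cat\'egorie de niveau z\'ero, avec sa minimalit\'e et sa description duale. Chaque facteur est rep\'er\'e par un \'el\'ement du tore dual et une classe modulo un groupe de r\'eflexions affines.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=\bG(k)$ is the group of points of a connected reductive group over a $p$-adic field $k$, and $\bG$ splits over the maximal unramified extension $k^{\nr}$. The coefficient ring $\Lambda$ is $\Ql$ or $\Zl$, with $\ell\ne p$. We study the category $\Rep^0_\Lambda(G)$ of smooth $\Lambda G$-modules of level zero.

Over $\Ql$ its blocks are given by Bernstein's theory. Over $\Zl$ the blocks of $\mathrm{GL}_n(k)$ were found by Helm \cite{He}, following Vign\'eras \cite{Vi2}. Dat \cite{Da2} recovered those of level zero by placing Deligne--Lusztig idempotents on the building. Lanard extended this construction to every $\bG$ as above \cite{La1}, and then determined the finest decomposition it can give \cite{La2}. We give a short proof of this last result, in its group-theoretic form and in its dual form.

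\subsection{The decomposition by pairs \texorpdfstring{$(\bS,\theta)$}{(S,theta)}}\label{secIntroPairs}

An \emph{unramified torus} is a maximal $k$-torus $\bS\subset\bG$ split by $k^{\nr}$. Let ${}^0S$ be the maximal bounded subgroup of $\bS(k)$ and $S^+$ its pro-$p$ radical. A \emph{pair} $(\bS,\theta)$ consists of an unramified torus and a character $\theta:{}^0S/S^+\to\Ql^\times$ whose order is invertible in $\Lambda$. The set of pairs is denoted $\cP_\Lambda$.

Let $F$ be the Frobenius, and let $N_m$ be the norm from the unramified extension of degree $m$, where $m$ is sufficiently divisible. Consider the coroots of $\bS$ on which $\theta\circ N_m$ is trivial. The corresponding reflections generate a subgroup $W(\theta)$ of the Weyl group. The affine reflections with these coroots generate a subgroup $H(\theta)$ of the extended affine Weyl group. Following \cite[\S3.4]{La2}, write $(\bS,\theta)\sim_e(\bS',\theta')$ if some $h\in\bG(k^{\nr})$ satisfies
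\begin{equation}\label{eqSime}
{}^h\bS=\bS',\qquad h(\theta\circ N_m)=\theta'\circ N_m,\qquad h^{-1}F(h)\text{ has image in }H(\theta).
\end{equation}
The coarser relation $\sim_r$ is defined with $W(\theta)$ in place of $H(\theta)$.

Suppose the apartment of $\bS$ contains a point $x$ of the building of $G$. Then $\bS$ reduces to a maximal torus $\sS$ of the reductive quotient $\sG_x$. Let $\sS_\Lambda$ be the largest subgroup of $\sS^F$ of order invertible in $\Lambda$. For a class $c\in\cP_\Lambda/{\sim_e}$, define $\Rep^c_\Lambda(G)$ to consist of the level zero modules all of whose simple subquotients $\pi$ satisfy
\begin{equation}\label{eqCrit}
\big\langle{}^*R^{\sG_x}_{\sS}(\pi^{G_x^+}),\theta\big\rangle_{\sS_\Lambda}\neq0\quad\text{for some }(\bS,\theta)\in c\text{ and some such }x.
\end{equation}
Here ${}^*R$ is Deligne--Lusztig restriction. The main theorem of \cite{La2} is the following. The $0$-coherent systems in it are recalled in Definition~\ref{defCoh}.

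\begin{The}[Lanard]\label{theMain}
\leavevmode
\begin{enumerate}
\item The categories $\Rep^c_\Lambda(G)$ are nonzero, and
\[\Rep^0_\Lambda(G)=\prod_{c\in\cP_\Lambda/\sim_e}\Rep^c_\Lambda(G).\]
\item This is the finest decomposition given by $0$-coherent systems. More precisely, there is a bijection $c\mapsto\Sigma^c$ from $\cP_\Lambda/{\sim_e}$ onto the set of minimal $0$-coherent systems, $\Sigma^c$ cuts out $\Rep^c_\Lambda(G)$, and every $0$-coherent system is a union of systems $\Sigma^c$.
\end{enumerate}
\end{The}

\subsection{Dual interpretation}

Let ${}^LG=\hG\rtimes\langle\vartheta\rangle$ be the $L$-group over $\Ql$, with $\langle\vartheta\rangle$ infinite cyclic. Let $I^\Lambda$ be the largest closed subgroup of inertia of pro-order invertible in $\Lambda$. Consider a tame homomorphism $\phi:I^\Lambda\to\hG$ that extends to a parameter $\varphi$ of the Weil group $W_k$, with centralizer $C(\phi)\subset\hG$. Consider also a section $\sigma$ of
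\[C(\phi)\varphi(W_k)/C(\phi)^\circ\longrightarrow\langle\vartheta\rangle.\]
Let $\widetilde\Phi_\Lambda$ be the set of $\hG$-conjugacy classes of such $(\phi,\sigma)$. Restriction of characters gives a map
\[h_{\phi,\sigma}:\Irr\pi_0\big(Z(C(\phi)^\circ)^\sigma\big)\big/\pi_0(C(\phi))^\sigma\longrightarrow\Irr\pi_0\big(Z(\hG)^\vartheta\big),\]
whose target is $H^1(k,\bG)$ by Kottwitz's isomorphism.

\begin{The}[Lanard]\label{theDual}
\leavevmode
\begin{enumerate}
\item There is a natural injection $\cP_\Lambda/{\sim_r}\hookrightarrow\widetilde\Phi_\Lambda$, bijective if $\bG$ is quasi-split. Grouping the factors of Theorem~\ref{theMain} gives $\Rep^0_\Lambda(G)=\prod\Rep^{(\phi,\sigma)}_\Lambda(G)$.
\item Let $\bG$ be quasi-split, fix a hyperspecial vertex, and let $G_\omega$ be the pure inner form attached to $\omega\in H^1(k,\bG)$. The $\sim_e$-classes of $G_\omega$ above $(\phi,\sigma)$ are in bijection with $h_{\phi,\sigma}^{-1}(\omega)$. Hence
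\[\Rep^{(\phi,\sigma)}_\Lambda(G_\omega)=\prod_{\alpha\in h_{\phi,\sigma}^{-1}(\omega)}\Rep^{(\phi,\sigma,\alpha)}_\Lambda(G_\omega).\]
\item These decompositions are compatible with parabolic induction and restriction, and with passage from $\Zl$ to $\Ql$ (see \S\ref{secCompat} and \S\ref{secProofDual}).
\end{enumerate}
\end{The}

The paper \cite{La2} has further results that we do not revisit: the description of the image in (1) by relevance, the reformulation through Haines's inertial classes, and the comparisons with known local Langlands correspondences.

\subsection{The method and earlier work}

We give a pair coordinates $(t,w)$, where $t$ lies in the dual torus and $w$ in the Frobenius coset of the extended affine Weyl group. The class of the pair under $\sim_e$ is then the orbit of $(t,H(t)w)$. Its Deligne--Lusztig series at a point $a$ of the apartment is described by the smaller coset $H(t)_aw$, where $H(t)_a$ is the stabilizer of $a$. So the series visibly determines the class. Conversely, $H(t)w$ has a single element preserving a given chamber of $H(t)$, and every pair in the class reaches that element by one move inside one parahoric subgroup.

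The proof in \cite{La2} passes through DeBacker's classification of unramified tori \cite{DB}, extended to include characters, and through a classification of minimal systems by elliptic triples and minimal pairs. It relies on the theorem of Meyer and Solleveld \cite{MS}, and reaches $\alpha$ through a chain of non-abelian cohomology sets. None of these steps is needed here. Theorem~\ref{theMain} uses only the structure theory listed under Notation and the Deligne--Lusztig theory recalled in the appendix. No result of \cite{La1,La2} is assumed.

Several ingredients have precedents. The chamber argument of Lemma~\ref{lemFold} and the local criterion in Lemma~\ref{lemLocal} both have counterparts in \cite[\S3.5]{La2}. Our point is that, once written in coordinates, they suffice for the whole classification. Lemma~\ref{lemGeod} is a geodesic version of \cite[Prop.~1.0.6]{La1}, which follows \cite{Da2}. DeBacker and Reeder \cite[\S2]{DR} describe unramified tori by affine Weyl group elements having a fixed point. Cosets of $W(t)$ and $H(t)$ index the blocks of monodromic Hecke categories \cite{LY,DLYZ}, and Zhu \cite{Zh} uses pairs $(w,\theta)$ up to the coarser relation of geometric conjugacy.

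\subsection{Plan of the article}

Section~\ref{secCoh} shows that a partition into $0$-coherent systems decomposes the category. Section~\ref{secPairs} classifies these systems and proves Theorem~\ref{theMain}. Section~\ref{secDual} proves Theorem~\ref{theDual}. The appendix contains what we need about finite groups.

\section*{Notation}

The residue field of $k$ is $\mathbb F_q$, the completion of $k^{\nr}$ is $\breve k$, and $\breve G=\bG(\breve k)$. We take $F$ to be the arithmetic Frobenius. Using its inverse, as in \cite{La2}, gives the same relations, because $H(\theta)$ and $W(\theta)$ are $F$-stable.

Let $\cB$ be the semisimple building of $G$, viewed as the $F$-fixed part of the building of $\breve G$. For $x\in\cB$ we have parahoric subgroups $G_x\subset\breve G_x$, the pro-$p$ radical $G_x^+$, and the connected reductive quotient $\sG_x$, with $\sG_x^F=G_x/G_x^+$. Averaging over $G_x^+$ is an idempotent $e_x^+$, and a smooth module $V$ has level zero if $V=\sum_xe_x^+V$. We write $x\le y$ if $x$ lies in the closure of the facet of $y$. This holds for all $y$ close enough to $x$.

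An unramified torus $\bS$ has an apartment $\cA(\bS)$ in the building of $\breve G$. On it $F$ acts by an affine map of finite order, so $\cA(\bS)^F$ is a nonempty affine space. We say that $\bS$, or a pair $(\bS,\theta)$, \emph{passes through} the points of $\cA(\bS)^F$. We use the following standard facts; see \cite{BT,KP} for the first four.

\begin{enumerate}
\item[(B1)] Unramified tori are conjugate under $\bG(k^{\nr})$, and any $F$-stable $\breve G$-conjugate of one descends to an unramified torus. Through each $x\in\cB$ passes an unramified torus, and any two such are conjugate under $\breve G_x$.
\item[(B2)] If $\bS$ passes through $x$, it reduces to an $F$-stable maximal torus $\sS\subset\sG_x$ with the same cocharacter lattice, and $\sS^F={}^0S/S^+$. The coroots of $\sG_x$ are those of the affine roots vanishing at $x$. Its Weyl group is the stabilizer of $x$ in the affine Weyl group, and is the image of the normalizer of $\bS$ in $\breve G_x$.
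\item[(B3)] (Lang's theorem.) The map $h\mapsto h^{-1}F(h)$ is surjective on $\breve G_x$ and on the maximal bounded subgroup ${}^0\breve S$ of $\bS(\breve k)$.
\item[(B4)] If $x\le y$, then $G_y/G_x^+$ is the group of points of a parabolic subgroup of $\sG_x$ with Levi quotient $\sG_y$. Its unipotent radical $G_y^+/G_x^+$ is generated by the affine root subgroups $U_\psi$ with $\psi(x)=0<\psi(y)$, taken in any apartment of $\cB$ containing $y$.
\item[(B5)] The category of smooth $\Lambda G$-modules is the product of $\Rep^0_\Lambda(G)$ and of the category of modules killed by every $e_x^+$ (\cite[II.5]{Vi1}, \cite[App.~A]{Da1}).
\end{enumerate}

Fix norm-compatible generators $\zeta_m\in\mathbb F_{q^m}^\times$. For a torus $\sS$ over $\mathbb F_q$ and a character $\theta$ of $\sS^F$, put
\[t_\theta(\lambda)=\theta\big(N_m(\lambda(\zeta_m))\big)\qquad(\lambda\in X_*(\sS)),\]
for any $m$ such that $\mathbb F_{q^m}$ splits $\sS$. By \cite[\S5]{DL}, $\theta\mapsto t_\theta$ is a group isomorphism
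\begin{equation}\label{eqChar}
\Irr(\sS^F)\simeq\{t\in\Hom(X_*(\sS),\Ql^\times):F(t)=t^q\},
\end{equation}
where $F$ acts on $X_*(\sS)$ through the finite-order Galois action. The element $t_\theta$ carries the same information as $\theta\circ N_m$. So the second condition in \eqref{eqSime} reads $ht_\theta=t_{\theta'}$, and the coroots defining $W(\theta)$ and $H(\theta)$ are those killed by $t_\theta$.

\section{Coherent systems of idempotents}\label{secCoh}

In this section we pass from systems of series to direct factors of $\Rep^0_\Lambda(G)$. Everything rests on one identity along geodesics.

\subsection{Definitions}

Let $\cE_x$ be the set of \emph{series} of $\sG_x$, that is, of rational semisimple conjugacy classes in the dual group whose order is invertible in $\Lambda$. It depends only on the facet of $x$. Each $s\in\cE_x$ gives a central idempotent $e_x^s$ of $\Lambda[\sG_x^F]$, which we inflate to $G_x$. These idempotents are orthogonal, with sum $e_x^+$. For $x\le y$, (B4) gives a map $j_{y,x}:\cE_y\to\cE_x$. All this is recalled in the appendix.

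\begin{Def}\label{defCoh}
A \emph{$0$-coherent system} is a family $\Sigma$ of subsets $\Sigma_x\subset\cE_x$ such that $g\Sigma_x=\Sigma_{gx}$ for $g\in G$, and $\Sigma_y=j_{y,x}^{-1}(\Sigma_x)$ for $x\le y$. It is \emph{minimal} if it is minimal among the nonempty ones. We put $e_x^\Sigma=\sum_{s\in\Sigma_x}e_x^s$. The category $\Rep^\Sigma_\Lambda(G)$ \emph{cut out} by $\Sigma$ consists of the smooth modules $V$ with $V=\sum_xe_x^\Sigma V$.
\end{Def}

By Lemma~\ref{lemHC}, for $x\le y$ and $s\in\cE_y$ we have $e_x^{j_{y,x}(s)}e_y^s=e_y^s$. Summing over $s$ gives
\begin{equation}\label{eqCoh}
e_y^\Sigma=e_x^\Sigma e_y^+=e_y^+e_x^\Sigma\qquad(x\le y).
\end{equation}
In \cite{La2} the conditions and the sum in Definition~\ref{defCoh} are taken only over vertices $x$. This is equivalent, since every facet has a vertex in its closure.

\subsection{The decomposition attached to a partition}

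\begin{Lem}\label{lemGeod}
For a $0$-coherent system $\Sigma$ and any $x,z\in\cB$, we have $e_x^\Sigma e_z^+=e_x^+e_z^\Sigma$.
\end{Lem}

\begin{proof}
The two sides are the values at $x$ and $z$ of $f(y)=e_x^+e_y^\Sigma e_z^+$. We show that $f$ is locally constant on the geodesic $[x,z]$. Let $y'\in[x,z]$ be close to $y$, so that $y\le y'$. By symmetry we may assume $y'\in[y,z]$. In an apartment containing $[x,z]$, an affine root with $\psi(y)=0<\psi(y')$ has $\psi(z)>0$. So (B4) gives $G_{y'}^+=G_y^+(G_{y'}^+\cap G_z^+)$, whence $e_{y'}^+e_z^+=e_y^+e_z^+$. By \eqref{eqCoh},
\[e_{y'}^\Sigma e_z^+=e_y^\Sigma e_{y'}^+e_z^+=e_y^\Sigma e_z^+.\qedhere\]
\end{proof}

\begin{Pro}\label{proDec}
Let $\Sigma^1,\dots,\Sigma^n$ be nonempty $0$-coherent systems which partition every $\cE_x$. Then $\Rep^0_\Lambda(G)=\prod_i\Rep^{\Sigma^i}_\Lambda(G)$, and each factor is nonzero. A simple object $\pi$ lies in the $i$-th factor if and only if $e_x^{\Sigma^i}\pi\ne0$ for some $x$.
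\end{Pro}

\begin{proof}
Write $e_x^i=e_x^{\Sigma^i}$. For $i\ne j$, Lemma~\ref{lemGeod} gives
\[e_x^ie_z^j=e_x^ie_z^+e_z^j=e_x^+e_z^ie_z^j=0.\]
Let $V$ have level zero. The submodules $V^i=\sum_xe_x^iV$ are $G$-stable, are functorial in $V$, and span $V$. We have just seen that $e_x^i$ kills $V^j$ for $j\ne i$. Hence $V^i\cap\sum_{j\ne i}V^j$ is killed by all the idempotents $e_x^1,\dots,e_x^n$, and so by $e_x^+$, for every $x$. It is therefore zero by (B5). This proves the decomposition and the last assertion. If $\Sigma^i_x\ne\emptyset$, the compact induction of $\Lambda[\sG_x^F]e_x^i$ from $G_x$ to $G$ is a nonzero object of the $i$-th factor.
\end{proof}

\section{The \texorpdfstring{$0$}{0}-coherent systems in terms of pairs}\label{secPairs}

A pair $\xi=(\bS,\theta)$ passing through $x$ has a series $[\xi]_x=[\sS,\theta]\in\cE_x$. Write $\xi\sim_x\xi'$ if both pairs pass through $x$ and $[\xi]_x=[\xi']_x$. We shall show that these relations and $G$-conjugacy generate $\sim_e$, and deduce Theorem~\ref{theMain}.

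\subsection{Coordinates}

Fix an unramified torus $\bT$, with apartment $\cA$ and normalizer $\breve N$ in $\breve G$. Put
\[X=X_*(\bT),\qquad\hT=\Hom(X,\Ql^\times),\qquad\We=\breve N/{}^0\breve T,\qquad W=\We/X.\]
The group $\We\rtimes\langle F\rangle$ acts on $\cA$ and on $\hT$. An affine root $\psi$ has a coroot $\psi^\vee\in X$ and a reflection $s_\psi\in\We$. For $t\in\hT$, let $H(t)\subset\We$ be generated by the $s_\psi$ with $t(\psi^\vee)=1$, and let $W(t)$ be its image in $W$. Both groups fix $t$. The group $\Wa=H(1)$ is the affine Weyl group.

The group $H(t)$ acts faithfully on $\cA$ as a reflection group whose walls are the zero sets of these $\psi$. By \cite[V, \S3]{Bo}:
\begin{itemize}
\item it acts simply transitively on its chambers;
\item each closed chamber meets each orbit exactly once;
\item the stabilizer $H(t)_a$ of a point $a$ is generated by the $s_\psi$ with $t(\psi^\vee)=1$ and $\psi(a)=0$.
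\end{itemize}

Call $(t,w)\in\hT\times\We F$ \emph{admissible} if $t$ has finite order invertible in $\Lambda$ and $w(t)=t^q$. Then the order of $t$ is prime to $p$, so $H(t^q)=H(t)$. Hence $w$ normalizes $H(t)$ and permutes its chambers. Moreover $(t,w')$ is admissible for every $w'\in H(t)w$.

\begin{Def}
A \emph{frame} of $\bS$, or of $\xi=(\bS,\theta)$, is an element $g\in\breve G$ with ${}^g\bT=\bS$. Let $\gamma_g=g^{-1}F(g)F\in\breve NF$ be the conjugate of $F$ by $g$ in $\breve G\rtimes\langle F\rangle$. The \emph{coordinates} of $\xi$ in the frame $g$ are $t=g^{-1}t_\theta$ and the image $w\in\We F$ of $\gamma_g$. The \emph{label} of $\xi$ is the $\We$-orbit of $(t,H(t)w)$.
\end{Def}

Coordinates are admissible by \eqref{eqChar}. Changing the frame conjugates them by an arbitrary element of $\We$, so the label is well defined. We have $\cA(\bS)^F=g\cA^w$; in particular $w$ has a fixed point. For $h\in\breve G$,
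\begin{equation}\label{eqFrame}
\gamma_{hg}=\big(g^{-1}\,h^{-1}F(h)\,g\big)\,\gamma_g.
\end{equation}

\begin{Lem}\label{lemLabel}
\leavevmode
\begin{enumerate}
\item Two pairs are $\sim_e$-equivalent if and only if they have the same label. They are $\sim_r$-equivalent if and only if they give the same $W$-orbit of $(t,W(t)\bar w)$, where $\bar w$ is the image of $w$ in $WF$.
\item Two pairs are $G$-conjugate if and only if they have the same coordinates in suitable frames.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix a frame $g$ of $(\bS,\theta)$, with coordinates $(t,w)$. The frames of $(\bS',\theta')$ are the $hg$ with ${}^h\bS=\bS'$. Let $(t',w')$ be the coordinates in such a frame.

By \eqref{eqFrame}, the conditions \eqref{eqSime} say exactly that $t'=t$ and $w'\in H(t)w$. They are unaffected by multiplying $h$ by an element of ${}^0\breve S$, and this allows us to take $h\in\bG(k^{\nr})$. The same applies to $\sim_r$, which proves (1).

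If $(t',w')=(t,w)$, then $h^{-1}F(h)\in{}^0\breve S$. By (B3) it equals $b^{-1}F(b)$ with $b\in{}^0\breve S$. Then $hb^{-1}$ lies in $G$ and conjugates the two pairs. The converse is clear from \eqref{eqFrame}.
\end{proof}

\subsection{The series at a point}

\begin{Lem}\label{lemLocal}
Let $g$ be a frame of an unramified torus $\bS$, let $w_0\in\We F$ be the image of $\gamma_g$, let $a\in\cA^{w_0}$, and put $x=ga$.
\begin{enumerate}
\item The pairs through $x$ are those having a frame in $\breve G_xg$. Their coordinates in these frames are exactly the admissible $(t,w)$ with $w\in\Wa_aw_0$.
\item Every element of $\cE_x$ is of the form $[\xi]_x$. If $\xi,\xi'$ have coordinates $(t,w)$, $(t',w')$ in such frames, then $\xi\sim_x\xi'$ if and only if $(t,H(t)_aw)$ and $(t',H(t')_aw')$ are conjugate under $\Wa_a$.
\end{enumerate}
\end{Lem}

\begin{proof}
The first assertion is (B1). For $h\in\breve G_x$, the torus ${}^h\bS$ is $F$-stable exactly when $h^{-1}F(h)$ normalizes $\bS$. By (B3), $h^{-1}F(h)$ can be any element of the normalizer of $\bS$ in $\breve G_x$. So by (B2) and \eqref{eqFrame}, $w$ runs over $\Wa_aw_0$. By \eqref{eqChar}, every $t$ with $(t,w)$ admissible then occurs. This proves (1).

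Use $g$ to identify $X_*(\sS)$ with $X$, the Weyl group of $\sG_x$ with $\Wa_a$, and the action of $F$ with that of $w_0$. By \eqref{eqFrame}, $(t,w)$ becomes the coordinates of the reduced pair in $\sG_x$ relative to $\sS$, in the sense of \S\ref{secSeries}. By (B2), the reflection subgroup attached to $t$ in $\sG_x$ is $H(t)_a$. Now (2) follows from (1) and Lemma~\ref{lemSeries}.
\end{proof}

\subsection{The local relations generate \texorpdfstring{$\sim_e$}{the equivalence}}

\begin{Lem}\label{lemFold}
Let $(t,w)$ be admissible and let $\cC$ be a closed chamber of $H(t)$. Exactly one element $w_\cC$ of $H(t)w$ stabilizes $\cC$. If $w$ has a fixed point in $\cA$, there are $v\in H(t)$ and $a\in\cC$ such that $vwv^{-1}$ fixes $a$ and $w_\cC\in H(t)_a\,vwv^{-1}$.
\end{Lem}

\begin{proof}
The first assertion is simple transitivity on chambers. Choose $v\in H(t)$ moving a fixed point of $w$ to a point $a\in\cC$. Then $vwv^{-1}$ fixes $a$ and lies in $H(t)w$, so $w_\cC=u\,vwv^{-1}$ with $u\in H(t)$. The points $a$ and $ua=w_\cC a$ both lie in $\cC$, and they lie in one orbit. Hence $ua=a$.
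\end{proof}

\begin{Pro}\label{proGen}
The equivalence relation $\sim_e$ is generated by $G$-conjugacy and the relations $\sim_x$ for $x\in\cB$.
\end{Pro}

\begin{proof}
Conjugate pairs have the same label. So do pairs related by $\sim_x$, by Lemma~\ref{lemLocal}(2), because $H(t)_a\subset H(t)$.

Conversely, let $\xi\sim_e\xi'$. Choose coordinates $(t,w)$ and $(t,w')$ with $H(t)w=H(t)w'$, and a closed chamber $\cC$ of $H(t)$. By Lemma~\ref{lemFold} we can change the frame $g$ of $\xi$, keeping $t$ and the coset $H(t)w$, so that $w$ fixes a point $a$ with $w_\cC\in H(t)_aw$. Lemma~\ref{lemLocal} then gives a pair $\xi_1\sim_{ga}\xi$ with coordinates $(t,w_\cC)$. In the same way there are a point $x'$ and a pair $\xi_1'\sim_{x'}\xi'$ with coordinates $(t,w_\cC)$. By Lemma~\ref{lemLabel}(2), $\xi_1$ and $\xi_1'$ are $G$-conjugate.
\end{proof}

\subsection{Characterization of the \texorpdfstring{$0$}{0}-coherent systems}

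For a union $c$ of $\sim_e$-classes, put
\[\Sigma_x^c=\{[\xi]_x:\xi\in c\text{ passes through }x\}.\]

\begin{Pro}\label{proClass}
The map $c\mapsto\Sigma^c$ is a bijection from the unions of $\sim_e$-classes onto the $0$-coherent systems. It preserves unions and complements.
\end{Pro}

\begin{proof}
If $x\le y$ and $\xi$ passes through $y$, then $\xi$ passes through $x$, and
\begin{equation}\label{eqJ}
j_{y,x}([\xi]_y)=[\xi]_x.
\end{equation}
By Proposition~\ref{proGen}, a pair $\xi$ through $x$ satisfies $[\xi]_x\in\Sigma_x^c$ if and only if $\xi\in c$. Every series is of the form $[\xi]_x$. Together with \eqref{eqJ}, this shows that $\Sigma^c$ is $0$-coherent, that it determines $c$, and that unions and complements are preserved.

Conversely, let $\Sigma$ be $0$-coherent and $\xi=(\bS,\theta)$. By \eqref{eqJ}, the condition $[\xi]_x\in\Sigma_x$ is locally constant on the connected space $\cA(\bS)^F$. So it does not depend on $x$. The set $c$ of pairs satisfying it is stable under $G$ and under every $\sim_x$. By Proposition~\ref{proGen} it is a union of $\sim_e$-classes, and $\Sigma=\Sigma^c$.
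\end{proof}

\begin{proof}[Proof of Theorem~\ref{theMain}]
By Proposition~\ref{proClass}, the minimal systems are the $\Sigma^c$ with $c$ a single class. They partition every $\cE_x$, and every $0$-coherent system is a union of them. They are finite in number, since $G$ has finitely many orbits of facets. Proposition~\ref{proDec} gives $\Rep^0_\Lambda(G)=\prod_c\Rep^{\Sigma^c}_\Lambda(G)$, with nonzero factors.

It remains to identify $\Rep^{\Sigma^c}_\Lambda(G)$ with $\Rep^c_\Lambda(G)$. The annihilator in $\Lambda$ of a simple object $\pi$ is a prime ideal, and every other scalar acts bijectively. So $\pi$ is an irreducible representation over $\Ql$ or $\Fl$, and is admissible \cite[II.2.8]{Vi1}. By Lemma~\ref{lemDetect}, condition \eqref{eqCrit} holds if and only if $e_x^{\Sigma^c}\pi\ne0$ for some $x$. Here we use that, by Lemma~\ref{lemLocal}(1), every pair of $\sG_x$ lifts to a pair through $x$, and that the lift lies in $c$ when its series lies in $\Sigma^c_x$. Thus \eqref{eqCrit} characterizes the simple objects of $\Rep^{\Sigma^c}_\Lambda(G)$. Every nonzero module has a simple subquotient, so a level zero module lies in this factor exactly when all its simple subquotients do.
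\end{proof}

\subsection{Change of coefficients and parabolic functors}\label{secCompat}

Write $e_x^c=e_x^{\Sigma^c}$. Replacing $\theta$ by its prime-to-$\ell$ part changes the coordinates $(t,w)$ into $(t_{\ell'},w)$. Since $H(t)\subset H(t_{\ell'})$, this defines a map $\rho:\cP_{\Ql}/{\sim_e}\to\cP_{\Zl}/{\sim_e}$. By the definition of the idempotents in \S\ref{secIdem}, $e_x^c=\sum_{\rho(c')=c}e_x^{c'}$. Therefore
\begin{equation}\label{eqCoeff}
\Rep^c_{\Zl}(G)\cap\Rep_{\Ql}(G)=\prod_{\rho(c')=c}\Rep^{c'}_{\Ql}(G).
\end{equation}

Let $P=MU$ be a parabolic subgroup of $G$. A pair for $M$ is a pair for $G$, and its group $H(\theta)$ in $M$ is contained in its group $H(\theta)$ in $G$. This gives a map $\iota$ from the $\sim_e$-classes of $M$ to those of $G$.

\begin{Pro}\label{proPar}
Parabolic restriction and induction satisfy
\[r_P\big(\Rep^c_\Lambda(G)\big)\subset\prod_{\iota(d)=c}\Rep^d_\Lambda(M),\qquad i_P\big(\Rep^d_\Lambda(M)\big)\subset\Rep^{\iota(d)}_\Lambda(G).\]
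\end{Pro}

\begin{proof}
Let $\cB_M\subset\cB$ be the image of the extended building of $M$, and let $x\in\cB_M$. Then $P$ determines a parabolic subgroup $\mathsf M_x\sU$ of $\sG_x$, and $j(\Sigma_x^d)\subset\Sigma_x^{\iota(d)}$. For every smooth module $V$, the map $V^{G_x^+}\to(r_PV)^{M_x^+}$ is surjective \cite[Props.~3.1 and 6.2]{Da1}. So $e_x^d\,r_PV$ is the image of $e_\sU e_x^dV^{G_x^+}$, which is contained in $e_x^{\iota(d)}V$ by Lemma~\ref{lemHC}. Thus $r_PV$ has no $d$-component if $V$ has no $\iota(d)$-component.

Since $\cB=U\cB_M$, the functor $r_P$ preserves level zero, and the first inclusion follows. For the second, let $Y\in\Rep^d_\Lambda(M)$, and let $V$ be the complement in $i_PY$ of its $\iota(d)$-component, which exists by (B5) and Theorem~\ref{theMain}. Then $\Hom_G(V,i_PY)=\Hom_M(r_PV,Y)=0$, so $V=0$.
\end{proof}

\section{Dual interpretation}\label{secDual}

We now separate a label into its linear part, which is $(\phi,\sigma)$, and its translation part, which is $\alpha$.

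\subsection{The linear part}

Choose a Borel subgroup over $k^{\nr}$ containing $\bT$. It identifies $\hT$ with the pinned torus of $\hG$, and $WF$ with $W\vartheta=N_{\hG}(\hT)\vartheta/\hT$. The $\zeta_m$ determine a generator $\tau$ of the tame quotient of $I^\Lambda$. Giving $(\phi,\sigma)$ amounts to giving
\begin{itemize}
\item the element $t=\phi(\tau)$, of finite order invertible in $\Lambda$, and
\item the coset $\sigma(\vartheta)=C_t^\circ f$, where $f\in\hG\vartheta$ satisfies $ftf^{-1}=t^q$.
\end{itemize}
Here $C_t=C(\phi)$ is the centralizer of $t$ in $\hG$. For $t\in\hT$, the roots of $C_t^\circ$ are the coroots of $\bG$ killed by $t$. Its Weyl group is $W(t)$, and $\pi_0(C_t)=\mathrm{Stab}_W(t)/W(t)$.

\begin{Lem}\label{lemLin}
The set $\widetilde\Phi_\Lambda$ is in bijection with the set of $W$-orbits of $(t,W(t)\bar w)$, for $(t,w)$ admissible. The stabilizer of $(t,W(t)\bar w)$ in $W$, taken modulo $W(t)$, is $\pi_0(C_t)^\sigma$.
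\end{Lem}

\begin{proof}
Conjugate $t$ into $\hT$. The element $f$ normalizes $C_t^\circ=C_{t^q}^\circ$, whose maximal tori are conjugate. So $C_t^\circ f$ meets $N_{\hG}(\hT)\vartheta$, and the intersection is the preimage of one coset $W(t)\bar w$. Every admissible $(t,w)$ arises, by taking for $f$ a lift of $\bar w$. The datum $(t,C_t^\circ f)$ is fixed by $C_t^\circ$. Hence an element of $\hG$ conjugating one such datum to another can be modified by $C_t^\circ$ so as to normalize $\hT$. This proves the first assertion. For the second, an element $v\in\mathrm{Stab}_W(t)$ stabilizes $W(t)\bar w$ exactly when it commutes with $\bar w$ modulo $W(t)$.
\end{proof}

Lemmas~\ref{lemLabel}(1) and \ref{lemLin} give the injection $\cP_\Lambda/{\sim_r}\hookrightarrow\widetilde\Phi_\Lambda$. By the description of the tame correspondence for tori in \cite[\S4.3]{DR}, it sends $(\bS,\theta)$ to the $(\phi,\sigma)$ of a parameter of $\bS$ attached to an extension of $\theta$, as in \cite{La2}.

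\subsection{The translation part}

Assume that $\bG$ is quasi-split, with a hyperspecial vertex $o$. Take $\bT$ passing through $o$ and the Borel subgroup defined over $k$; this choice is unique up to $G_o$. With $o$ as origin, $\We F=X\rtimes W\vartheta$, and we write $w=\lambda\bar w$ with $\lambda\in X$. Let $Q(t)\subset X$ be spanned by the coroots killed by $t$, and put $Q=Q(1)$. Then $H(t)=Q(t)\rtimes W(t)$.

The character group of $Z(C_t^\circ)$ is $X/Q(t)$. So that of $Z(C_t^\circ)^\sigma$ is the group of coinvariants $(X/Q(t))_{\bar w}$, whose torsion subgroup is $\Irr\pi_0(Z(C_t^\circ)^\sigma)$. The map $h_{\phi,\sigma}$ is induced by the projection $(X/Q(t))_{\bar w}\to(X/Q)_\vartheta$.

We recall two facts about pure inner forms (\cite[\S7]{Ko}, \cite[\S\S2.4--2.5]{DR}). The Kottwitz homomorphism $\breve G\to X/Q$ is $F$-equivariant, extends $\breve N\to\We/\Wa=X/Q$, and identifies $H^1(k,\bG)$ with the torsion subgroup of $(X/Q)_\vartheta$. Each class $\omega$ is represented by a cocycle $z\in\breve N$ stabilizing an $F$-stable alcove of $\cA$.

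The Frobenius of $\bG_\omega$ is $F_\omega=zF$, and $\We F_\omega=\We F$. So the pairs of all the groups $G_\omega$ have coordinates in the same set. Replacing $z$ by any cohomologous cocycle conjugates $F_\omega$ and the pairs simultaneously, and leaves coordinates unchanged.

\begin{Pro}\label{proOccur}
Let $(t,w)$ be admissible, with $w=\lambda\bar w$, and let $\alpha$ be the class of $\lambda$ in $(X/Q(t))_{\bar w}$. Then $(t,H(t)w)$ represents the label of a pair of $G_\omega$ if and only if $\alpha$ is torsion and maps to $\omega$.
\end{Pro}

\begin{proof}
The class $\alpha$ depends only on $H(t)w$. The set $\We F$ acts affinely on the extended apartment $X_{\mathbb R}=X\otimes\mathbb R$, which is the product of $\cA$ and $X_{\mathbb R}/\mathbb RQ$. The class $\alpha$ is torsion if and only if $\lambda\in(1-\bar w)X_{\mathbb R}+\mathbb RQ(t)$, that is, if and only if $w$ has a fixed point in $X_{\mathbb R}/\mathbb RQ(t)$.

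Suppose $(t,w)$ are coordinates of a pair of $G_\omega$. Then $w$ is the image of $g^{-1}zF(g)F$, so the Kottwitz homomorphism shows that $\alpha$ maps to $\omega$. As $\omega$ is torsion, $w$ has a fixed point in $X_{\mathbb R}/\mathbb RQ$. It also has one in $\cA$, hence one in $X_{\mathbb R}$. So $\alpha$ is torsion.

Conversely, suppose $\alpha$ is torsion and maps to $\omega$. Let $E\subset X_{\mathbb R}$ be the fibre over a $w$-fixed point of $X_{\mathbb R}/\mathbb RQ(t)$. It is stable under $H(t)w$. The part of $E$ lying over a closed chamber $\cC$ of $H(t)$ is a nonempty compact polytope, and $w_\cC$ fixes its barycentre. Replacing $w$ by $w_\cC$, we may assume that $w$ has a fixed point in $\cA$.

Since $\alpha$ maps to $\omega$, we can conjugate $(t,w)$ by an element of $X$ so that $w\in\Wa F_\omega$. Apply Lemma~\ref{lemFold} to $(1,w)$ and to an $F_\omega$-stable alcove. After a further conjugation of $(t,w)$ we get $w\in\Wa_aF_\omega$ for some $a\in\cA^{F_\omega}$. Lemma~\ref{lemLocal}(1), for $G_\omega$ with $\bS=\bT$ and $g=1$, now gives a pair with coordinates $(t,w)$.
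\end{proof}

\subsection{Proof of Theorem~\ref{theDual}}\label{secProofDual}

The group $W(t)$ acts trivially on $X/Q(t)$. So giving the coset $H(t)\lambda\bar w$ amounts to giving $W(t)\bar w$ and the class of $\lambda$ in $X/Q(t)$. Conjugation by $\mu\in X$ fixes $t$ and $\bar w$, and adds $(1-\bar w)\mu$ to $\lambda$. Hence the $\We$-orbits of $(t,H(t)w)$ are the $W$-orbits of triples
\[(t,\ W(t)\bar w,\ \alpha),\qquad\alpha\in(X/Q(t))_{\bar w}.\]
By Lemma~\ref{lemLin}, those above a given $(\phi,\sigma)$ are the $\pi_0(C_t)^\sigma$-orbits of $\alpha$. By Proposition~\ref{proOccur}, those that are labels for $G_\omega$ form $h_{\phi,\sigma}^{-1}(\omega)$. With Lemma~\ref{lemLabel}(1) and Theorem~\ref{theMain}, this proves (2). Taking $\omega$ and $\alpha$ trivial gives the surjectivity in (1), whose other assertions are already proved.

For (3) we apply \eqref{eqCoeff} and Proposition~\ref{proPar}, and need only describe $\rho$ and $\iota$. The map $\rho$ sends $(t,w)$ to $(t_{\ell'},w)$. So it restricts $\phi$ to $I^{\Zl}$, takes the induced section, and restricts $\alpha$ along $Z(C_{t_{\ell'}}^\circ)\subset Z(C_t^\circ)$. For $\iota$, take $\bT\subset\bM$ and the Borel subgroup inside $\mathbf P$. In case (2), $\bM$ is a standard Levi subgroup and $\omega$ is the image of a class in $H^1(k,\bM)$. A frame in $\breve M$ gives the same coordinates for $M$ and for $G$. So $\iota$ composes $(\phi,\sigma)$ with ${}^LM\subset{}^LG$, and restricts $\alpha$ along $Z(C_{\hG}(t)^\circ)\subset Z(C_{\widehat M}(t)^\circ)$. \qed

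\begin{Rem}
Let $\bG=\mathrm{SL}_2$, $q$ odd, $\Lambda=\Ql$, and let $t$ have order $2$. Then $H(t)$ is trivial and $\We$ is infinite dihedral. Its elements with a fixed point form three conjugacy classes: the identity and two classes of reflections. So $t$ gives three factors. The last two have the same $(\phi,\sigma)$ and are distinguished by $\alpha\in X/2X$.
\end{Rem}

\appendix

\section{Finite reductive groups}

Here $\sG$ is a connected reductive group over $\mathbb F_q$, with dual $\sG^*$. A pair $(\sS,\theta)$ consists of an $F$-stable maximal torus and a character of $\sS^F$ of order invertible in $\Lambda$.

\subsection{Series in coordinates}\label{secSeries}

Fix an $F$-stable maximal torus $\sT$ with Weyl group $W$. If $\sS={}^h\sT$, the coordinates of $(\sS,\theta)$ are $t=h^{-1}t_\theta$ and the image $w\in WF$ of $h^{-1}F(h)F$. Let $W(t)$ be generated by the reflections whose coroot is killed by $t$.

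Using the fixed roots of unity, identify the dual torus $\sT^*$ with the prime-to-$p$ torsion of $\Hom(X_*(\sT),\Ql^\times)$. Let $\sS^*={}^{h^*}\sT^*$ be an $F$-stable maximal torus of $\sG^*$, and let $s\in\sS^{*F}$ have order invertible in $\Lambda$. The coordinates of $(\sS^*,s)$ are $(t,w)$, where $s={}^{h^*}t$ and the Frobenius of $\sS^*$ pulls back to $y\mapsto w^{-1}(y)^q$ on $\sT^*$.

On both sides, coordinates give a bijection from rational conjugacy classes onto the $W$-orbits of $(t,w)$ with $w(t)=t^q$ and $t$ of order invertible in $\Lambda$. This is the duality of \cite[5.21]{DL}; see also \cite[\S8.2]{CE}. The \emph{series} $[\sS,\theta]$ is the $\sG^{*F}$-conjugacy class of $s$, where $(\sS^*,s)$ has the same coordinates as $(\sS,\theta)$. Every rational semisimple class of order invertible in $\Lambda$ arises in this way.

\begin{Lem}\label{lemSeries}
Two pairs have the same series if and only if they give the same $W$-orbit of $(t,W(t)w)$.
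\end{Lem}

\begin{proof}
Let $(\sS^*,s)$ have coordinates $(t,w)$. The maximal tori containing $s$ are those of the connected centralizer $\mathsf C$ of $s$, whose Weyl group is $W(t)$. They are therefore the ${}^u\sS^*$ with $u\in\mathsf C$. Such a torus is $F$-stable when $u^{-1}F(u)$ normalizes $\sS^*$. In that case $({}^u\sS^*,s)$ has coordinates $(t,w')$ with $w'\in wW(t)=W(t)w$. By Lang's theorem in $\mathsf C$, every such $w'$ occurs.
\end{proof}

In particular, if $\sL$ is an $F$-stable Levi factor of an $F$-stable parabolic subgroup $\sL\sU$, then $j([\sS,\theta]_\sL)=[\sS,\theta]_\sG$ is a well-defined map from the series of $\sL$ to those of $\sG$. It is the map induced by $\sL^*\subset\sG^*$.

\subsection{Idempotents}\label{secIdem}

An irreducible character of $\sG^F$ \emph{belongs to} the series $s$ if it occurs in some $R^\sG_\sS(\theta\eta)$ with $[\sS,\theta]=s$ and $\eta$ trivial on $\sS_\Lambda$. By Lusztig's disjointness theorem for rational series, each irreducible character belongs to exactly one series \cite[\S8.4]{CE}. By Brou\'e and Michel \cite{BM}, the corresponding central idempotent $e_s$ lies in $\Lambda[\sG^F]$; see also \cite[Thm.~9.12]{CE}.

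Put $\Psi(\sS,\theta)=\sum_\eta R^\sG_\sS(\theta\eta)=R^\sG_\sS(\Ind_{\sS_\Lambda}^{\sS^F}\theta)$. By \cite[Prop.~7.5]{DL}, the regular character is $|\sG^F|_p^{-1}\sum\pm\Psi(\sS,\theta)$, summed over all pairs. Hence the character of $\Ql[\sG^F]e_s$ is
\begin{equation}\label{eqReg}
\mathrm{reg}_s=|\sG^F|_p^{-1}\sum_{[\sS,\theta]=s}\pm\Psi(\sS,\theta).
\end{equation}

\begin{Lem}\label{lemHC}
Let $s$ be a series of $\sL$, and let $e_\sU$ be the average over $\sU^F$. Then $e_{j(s)}\,e_\sU e_s=e_\sU e_s$.
\end{Lem}

\begin{proof}
The module $\Ql[\sG^F]e_\sU e_s$ is the Harish-Chandra induction of $\Ql[\sL^F]e_s$. By \eqref{eqReg} for $\sL$ and transitivity of induction, its character is a linear combination of the $\Psi(\sS,\theta)$ with $[\sS,\theta]_\sG=j(s)$. So $e_{j(s)}$ acts on it as the identity.
\end{proof}

\begin{Lem}\label{lemDetect}
Let $Y$ be a finite-dimensional representation of $\sG^F$ over $\Ql$, or over $\Fl$ if $\Lambda=\Zl$. Then $e_sY\ne0$ if and only if $\langle{}^*R^\sG_\sS Y,\theta\rangle_{\sS_\Lambda}\ne0$ for some pair with $[\sS,\theta]=s$.
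\end{Lem}

\begin{proof}
Let $\chi$ be the character of $Y$ or, over $\Fl$, a virtual character lifting its Brauer character. Both $e_s$ and ${}^*R^\sG_\sS$ commute with reduction modulo $\ell$. So by adjunction the multiplicity in the statement is $\langle\chi,\Psi(\sS,\theta)\rangle$, and $\dim e_sY=\langle\chi,\mathrm{reg}_s\rangle$. If $e_sY\ne0$, then \eqref{eqReg} shows that one of the multiplicities is nonzero. If $e_sY=0$, we may replace $\chi$ by $(1-e_s)\chi$, and they all vanish.
\end{proof}

\end{document}
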